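\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\bs}{\operatorname{BS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

\title[Fixed subgroups of GBS groups]{Finite generation and rank of fixed subgroups in generalised Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

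\begin{abstract}
We classify the generalised Baumslag-Solitar (GBS) groups in which every automorphism has a finitely generated fixed subgroup, and show that the classification is the same for endomorphisms. This removes both hypotheses from a theorem of Jones and Logan, and answers a question of theirs.

We also determine which GBS groups have fixed subgroups of bounded rank, and which satisfy the inequality $\rk(\fix(\phi))\le\rk(G)$ of the Scott Conjecture. For individual automorphisms, we show that finite generation of the fixed subgroup is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fixed subgroup} of an endomorphism $\phi$ of a group $G$ is
\[
\fix(\phi)=\{g\in G\mid \phi(g)=g\}.
\]
One can ask three increasingly demanding questions about $G$. Are its fixed subgroups finitely generated? Are their ranks bounded? Does the \emph{Scott inequality} $\rk(\fix(\phi))\le\rk(G)$ always hold?

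For free groups of finite rank the answers are all positive. Finite generation is due to Gersten for automorphisms \cite{Ger87} and to Goldstein and Turner for endomorphisms \cite{GT86}. The Scott inequality is due to Bestvina and Handel \cite{BH92} and to Imrich and Turner \cite{IT89}, respectively. Automorphisms of hyperbolic groups have finitely generated fixed subgroups \cite{Neu92}, of bounded rank in the torsion-free case \cite{Sho}.

Jones and Logan \cite{JL25} studied the first two questions for generalised Baumslag-Solitar groups. Their classifications concern automorphisms which preserve a Bass-Serre tree, and require every edge stabiliser to be proper in the adjacent vertex stabilisers. There is also work on torus knot groups \cite{Jon23} and on solvable Baumslag-Solitar groups \cite{MN26}.

Here we answer all three questions for all automorphisms of all generalised Baumslag-Solitar groups. For the classical groups the outcome is as follows.

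\begin{thmletter}[Corollary \ref{cor:bs}]\label{A}
Let $2\le|p|\le|q|$, and let $r$ be the supremum of $\rk(\fix(\phi))$ over the automorphisms $\phi$ of $\bs(p,q)=\langle x,t\mid x^p=tx^qt^{-1}\rangle$.
\begin{enumerate}
\item If $p$ and $q$ are coprime, then $r=2$.
\item If $p=-q$, then $r=3$.
\item If $p\nmid q$ and $\gcd(p,q)>1$, then $r=\infty$, but every fixed subgroup is finitely generated.
\item In the remaining cases, some fixed subgroup is not finitely generated.
\end{enumerate}
\end{thmletter}

Item (1) corrects \cite[Corollary 3.20]{JL25}, as we explain after Theorem \ref{C}. The upper bound in (2), and items (3) and (4), appear there.

\p{GBS systems}
Following \cite{JL25}, a \emph{GBS system} $(G,T)$ is an action of a finitely generated group $G$ on a tree $T$ with infinite cyclic vertex and edge stabilisers, and $G$ is then a \emph{GBS group}. We record the system by the graph $\Gamma=T/G$, with each end of each edge labelled by an integer describing the inclusion of the edge group. The system is \emph{$1$-free} if no label is $\pm1$. We write $\aut^T(G)$ for the group of automorphisms preserving $T$.

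The GBS groups $\Z$, $\Z^2$ and the Klein bottle group are called \emph{elementary}. Their subgroups satisfy the Scott inequality, so we set them aside. For a non-elementary group, the first Betti number $\beta(G)$ of $\Gamma$ and the modular homomorphism $\Delta\colon G\to\Q^*$ do not depend on $T$.

\p{Finite generation}
Our main theorem makes no assumption on the tree or on the endomorphism.

\begin{thmletter}[Theorem \ref{thm:fg}]\label{B}
For a non-elementary GBS group $G$, the following are equivalent.
\begin{enumerate}
\item Every automorphism of $G$ has finitely generated fixed subgroup.
\item Every endomorphism of $G$ has finitely generated fixed subgroup.
\item Either $\beta(G)=0$; or $\beta(G)=1$ and $\Delta(G)=\{1,-1\}$; or $\beta(G)=1$ and $\Delta(G)$ is not generated by an integer.
\end{enumerate}
\end{thmletter}

Jones and Logan found condition (3), and proved that it characterises finite generation when $(G,T)$ is $1$-free and $\phi$ ranges over $\aut^T(G)$ \cite[Theorem 3.18]{JL25}. They also treated all automorphisms when $\beta(G)=0$ \cite[Theorem 4.5]{JL25}. At the end of their introduction they ask whether a group with $\beta(G)=1$ satisfying (3) can have an automorphism whose fixed subgroup is not finitely generated. Theorem \ref{B} shows that it cannot.

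The proof needs no description of $\aut(G)$ and no train tracks. We use an affine action of $G$ on $\Q$ to control the vertices which $\phi$ moves a bounded distance, and then adapt the edge-orienting argument of Goldstein and Turner \cite{GT86}.

\p{Bounded generation}
Call a labelled graph a \emph{coprime circle} if it is a circle with no label $\pm1$ and, once the circle is oriented, the product of the initial labels of its edges is coprime to the product of the terminal labels. The corresponding groups have rank $2$, and are not large \cite{Lev15}.

\begin{thmletter}[Theorem \ref{thm:bounded}]\label{C}
Let $(G,T)$ be a non-elementary GBS system. For all $\phi\in\aut(G)$:
\begin{enumerate}
\item If $\beta(G)=0$, then $\rk(\fix(\phi))\le\rk(G)$.
\item If $\beta(G)=1$ and $\Delta(G)=\{1,-1\}$, then $\rk(\fix(\phi))\le2|V(T/G)|+1$.
\item If $G$ is represented by a coprime circle, then $\rk(\fix(\phi))\le2$.
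\end{enumerate}
In all other cases the ranks of fixed subgroups of automorphisms are unbounded. For endomorphisms, they are bounded exactly in cases (1) and (2).
\end{thmletter}

The identity attains the bounds in (1) and (3), and the bound in (2) is attained whenever all labels are even. For $\phi\in\aut^T(G)$ and $1$-free systems, \cite[Theorem 3.19]{JL25} gives the bound in (2), and the bound $2|E(T/G)|$ in case (1). Note that $\rk(G)\le|E(T/G)|+1$.

That theorem also asserts that the ranks are unbounded outside cases (1) and (2), and this fails for coprime circles. The argument in \cite[Lemma 3.16]{JL25} applies Levitt's rank formula to vertices which need not lie in any plateau for the prime in question. For $\bs(2,3)$ it leads to the groups $\langle x_0,\dots,x_k\mid x_i^2=x_{i+1}^3\rangle$, each of which is generated by $x_0$ and $x_k$.

\begin{thmletter}[Theorem \ref{thm:scott}]\label{D}
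A non-elementary GBS group $G$ satisfies the Scott inequality for all automorphisms if and only if $\beta(G)=0$ or $G$ is represented by a coprime circle.
\end{thmletter}

The upper bounds rest on Levitt's rank formula \cite{Lev15} and on a theorem of Guirardel and Levitt about fixed subgroups in hyperbolic groups \cite{GL15}, which develops ideas of Sela and Shor \cite{Sho}. The new step is to show that suitable measures of complexity cannot increase on passing to a vertex group of a splitting.

\p{Individual automorphisms}
An automorphism $\phi$ of a non-elementary GBS group has a \emph{multiplier} $\lambda(\phi)=m/n$, where $\phi(x^n)=x^m$ for a generator $x$ of a vertex group. It extends the sign defined in \cite{JL25}. Away from multiplier $1$ there is a uniform bound in every GBS group.

\begin{thmletter}[Theorem \ref{thm:multiplier}]\label{E}
Let $(G,T)$ be a non-elementary GBS system and $\phi\in\aut(G)$.
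\begin{enumerate}
\item If $\lambda(\phi)\ne\pm1$, then $\fix(\phi)$ is trivial or infinite cyclic.
\item If $\lambda(\phi)=-1$, then $\fix(\phi)$ is free of rank at most $2|E(T/G)|-|V(T/G)|+1$. If all labels are even, then some such $\phi$ attains this bound.
\end{enumerate}
\end{thmletter}

For automorphisms in $\aut^T(G)$ of sign $-1$, the bound $2|E(T/G)|$ is \cite[Proposition 3.5]{JL25}. When the multiplier is $1$ there is no effective criterion even for finite generation, so Theorem \ref{B} cannot be refined to an algorithmic test on automorphisms.

\begin{thmletter}[Theorem \ref{thm:undecidable}]\label{F}
There is a $1$-free GBS system $(G,T)$ for which no algorithm decides, given $\phi\in\aut^T(G)$, whether $\fix(\phi)$ is finitely generated.
\end{thmletter}

\section{Preliminaries: GBS groups and cocycles}

\subsection{Bass-Serre theory}
Group actions on trees are simplicial and without inversions. We write $G_s$ for the stabiliser of a cell $s$ (a vertex or an edge), and $T^P$ for the set of points fixed by $P$. We use the following facts freely \cite{Ser80,Bas93}.

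A group acting on a tree with finite quotient and finitely generated vertex stabilisers is finitely generated. If $H$ contains a hyperbolic element, then the axes of its hyperbolic elements cover the unique minimal $H$-invariant subtree $T_H$. If $H$ is also finitely generated, then $T_H/H$ is finite. Finally, let $\Gamma'\subseteq T/G$ be a connected subgraph. The stabiliser of a component of its preimage is the fundamental group of the graph of groups over $\Gamma'$, and is a vertex stabiliser in the tree obtained by collapsing all these components.

\subsection{GBS groups}
See \cite{Lev07,Lev15} for the material in this subsection. Let $(G,T)$ be a GBS system. Passing to an invariant subtree, we always assume that $\Gamma=T/G$ is finite. The tree is locally finite, $G$ is torsion-free, and all vertex and edge stabilisers are commensurable. For non-elementary $G$, the set of elliptic elements does not depend on $T$.

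A \emph{standard presentation} of $G$ has a generator for each vertex group and a stable letter for each edge outside a maximal subtree, so $|E\Gamma|+1$ generators in all. Each edge gives a relation $t^{-1}yt=y'$, where $y$ and $y'$ are powers of vertex generators and $t$ is a stable letter or is trivial. Killing the elliptic elements gives the \emph{forgetful map} $p_*\colon G\to\pi_1(\Gamma)$.

The graph $\Gamma$ is \emph{reduced} if labels $\pm1$ occur only on loops, and the action is then minimal. Any system can be made reduced by collapsing non-loop edges carrying a label $\pm1$.

A torsion-free extension of a cyclic group by a virtually cyclic group is trivial or elementary, so has rank at most $2$. This applies to any subgroup of $G$ which preserves a line in $T$.

\p{The modulus}
Fix a vertex $v$ and a generator $x$ of $G_v$. If $y$ is a non-trivial elliptic element and $g^{-1}y^ng=y^m$ with $n\ne0$, then $\Delta(g)=m/n$. This does not depend on $y$, and defines a homomorphism which factors through $p_*$.

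We call $G$ \emph{tame} if it satisfies condition (3) of Theorem \ref{B}. In that case $\Delta(G)$ is finite or is generated by a fraction $p/q$ in lowest terms with $|p|,|q|\ge2$. Hence
\begin{equation}\label{eq:tame}
\text{if $G$ is tame, then $\Delta(G)\cap\tfrac1M\Z$ is finite for every $M\ge1$.}
\end{equation}

\subsection{Cocycles and endomorphisms}
A \emph{cocycle} is a map $\epsilon\colon G\to\Q$ with $\epsilon(gh)=\Delta(h)\epsilon(g)+\epsilon(h)$. Equivalently, $\xi\cdot g=\Delta(g)\xi+\epsilon(g)$ defines a right action of $G$ on $\Q$. For example, $1-\Delta$ is a cocycle. For any cocycle, $\epsilon^{-1}(0)$ is a subgroup, $\epsilon$ restricts to a homomorphism on $\ker\Delta$, and
\begin{equation}\label{eq:conj}
\epsilon(g^{-1}yg)=\Delta(g)\epsilon(y)\qquad\text{for } g\in G,\ y\in\ker\Delta.
\end{equation}
The following affine action is well known.

\begin{lemma}
There is a cocycle $c$ such that $c(y)=m/n$ whenever $y$ is elliptic and $y^n=x^m$ with $n\ne0$.
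\end{lemma}

\begin{proof}
The number $\rho(y)=m/n$ is well defined, and $\rho(g^{-1}yg)=\Delta(g)\rho(y)$. Let each vertex generator $y$ act on $\Q$ by $\xi\mapsto\xi+\rho(y)$, and each stable letter $t$ by $\xi\mapsto\Delta(t)\xi$. The standard relations hold. The resulting cocycle agrees with $\rho$ on the vertex groups, and so on all elliptic elements by \eqref{eq:conj}.
\end{proof}

We fix such a cocycle $c$. It embeds every vertex stabiliser in $\Q$. We call an endomorphism $\phi$ \emph{regular} if $\phi(x)$ is non-trivial and elliptic, and then its \emph{multiplier} is $\lambda(\phi)=c(\phi(x))\in\Q^*$.

\begin{lemma}\label{lem:irregular}
If $\phi$ is not regular, then $\rk(\fix(\phi))\le\max(2,\beta(G))$. Every automorphism of a non-elementary GBS group is regular.
\end{lemma}

\begin{proof}
If $\phi(x)$ is hyperbolic, then $\phi(G)$ commensurates $\langle\phi(x)\rangle$ and so preserves its axis. Thus $\phi(G)$ is elementary, and it contains $\fix(\phi)$.

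If $\phi(x)=1$, then $\phi$ kills all elliptic elements, so $\phi=j\circ p_*$ for some $j\colon\pi_1(\Gamma)\to G$. Now $p_*$ and $j$ restrict to inverse isomorphisms between $\fix(\phi)$ and $\fix(p_*\circ j)$. The latter has rank at most $\beta(G)$ by the Scott inequality for endomorphisms of free groups \cite{IT89}.

Neither case can occur for an automorphism of a non-elementary group.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $\phi$ be regular with multiplier $\lambda$, and put $w(g)=g^{-1}\phi(g)$.
\begin{enumerate}
\item If $y$ is elliptic, then so is $\phi(y)$, and $c(\phi(y))=\lambda c(y)$. In particular, if $\lambda\ne1$ then $\fix(\phi)$ acts freely on $T$.
\item We have $\Delta\circ\phi=\Delta$. Hence $w(g)\in\ker\Delta$ and $c(w(g))=c(\phi(g))-c(g)$.
\item We have $w(g)=w(g')$ if and only if $g'g^{-1}\in\fix(\phi)$.
\item If $G$ is tame, then $c\circ\phi=\lambda c+b(\Delta-1)$ for some $b\in\Q$.
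\end{enumerate}
\end{lemma}

\begin{proof}
If $y^n=x^m$ then $\phi(y)^n=\phi(x)^m$, which gives (1). Applying (1) to $g^{-1}xg$ gives $\Delta(\phi(g))\lambda=\lambda\Delta(g)$, and the rest of (2) follows from the cocycle identity. Item (3) is immediate.

For (4), the cocycle $c\circ\phi-\lambda c$ vanishes on the vertex generators. If $\beta(G)=0$, it is zero. Otherwise there is a single stable letter $t$, and $\Delta(t)\ne1$. We choose $b$ so that the two sides agree at $t$.
\end{proof}

\section{Finite generation of fixed subgroups}

In this section $(G,T)$ is a non-elementary GBS system. We prove Theorems \ref{B} and \ref{F}.

\subsection{Finitely generated fixed subgroups}
Let $\phi$ be a regular endomorphism with multiplier $\lambda$, and write $H=\fix(\phi)$. Each group $\phi(G_u)$ fixes a vertex, so there is a map $f\colon VT\to VT$ with $f(gu)=\phi(g)f(u)$ for all $g$ and $u$. This map commutes with $H$. Hence $H$ preserves the sets
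\[
X_r=\{u\in VT\mid d(u,f(u))\le r\}.
\]

\begin{lemma}\label{lem:orbits}
If $\lambda\ne1$ or $G$ is tame, then $X_r/H$ is finite for every $r$.
\end{lemma}

\begin{proof}
It is enough to consider one $G$-orbit of vertices. Fix a vertex $u$ and let $S=\{g\in G\mid gu\in X_r\}$. We have $d(gu,f(gu))=d(u,w(g)f(u))$. Since $T$ is locally finite, $w(S)$ lies in finitely many left cosets of $G_{f(u)}$, all contained in $\ker\Delta$. So $c$ is finite-to-one on $w(S)$, and $c(w(S))\subseteq\frac1M\Z$ for some $M$. By Lemma \ref{lem:regular}(3), it now suffices to write each vertex of $Su$ as $gu$, with $c(w(g))$ in a fixed finite set.

Suppose $\lambda\ne1$, and let $y$ generate $G_u$. Then
\[
c(w(gy^k))=c\big(y^{-k}w(g)\phi(y)^k\big)=c(w(g))+k(\lambda-1)c(y).
\]
So without changing $gu$ we can move $c(w(g))$ into a fixed bounded interval, and this interval meets $\frac1M\Z$ in a finite set.

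Suppose $\lambda=1$ and $G$ is tame. Then $c(w(g))=b(\Delta(g)-1)$ by Lemma \ref{lem:regular}. Either $b=0$, or the numbers $\Delta(g)$ with $g\in S$ have bounded denominators and so are finite in number by \eqref{eq:tame}.
\end{proof}

\begin{proposition}\label{prop:fg}
If $\lambda\ne1$ or $G$ is tame, then $H$ is finitely generated.
\end{proposition}

\begin{proof}
In the spirit of \cite{GT86}, we let each vertex point towards its image. Put $\sigma(u)=u$ if $f(u)=u$, and otherwise let $\sigma(u)$ be the neighbour of $u$ on $[u,f(u)]$. The map $\sigma$ commutes with $H$. Call an edge $\{u,u'\}$ \emph{used} if $\sigma(u)=u'$ or $\sigma(u')=u$.

Since $\Gamma$ is finite, there is a bound $r$ on $d(f(u),f(u'))$ for adjacent $u,u'$. If $\{u,u'\}$ is not used, then it lies on $[f(u),f(u')]$, so $u\in X_r$. By Lemma \ref{lem:orbits} and local finiteness, there are finitely many $H$-orbits of unused edges. Collapsing the used edges therefore gives an $H$-tree with finite quotient. It remains to show that its vertex stabilisers are finitely generated.

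Such a stabiliser is the setwise stabiliser $H_C$ of a component $C$ of the forest formed by all vertices and the used edges. For any vertices $u,u'$ of $C$ there are $i,j\ge0$ with $\sigma^i(u)=\sigma^j(u')$, since this is an equivalence relation which holds across used edges. Fix $u\in C$ and put $u_n=\sigma^n(u)$.

Suppose the sequence $(u_n)$ is eventually periodic. The finite set of its recurring values does not depend on $u$, so is $H_C$-invariant. Then $H_C$ is virtually cyclic.

Otherwise the $u_n$ are distinct. For each $h\in H_C$ there is a unique integer $\tau(h)$ with $hu_n=u_{n+\tau(h)}$ for all large $n$. The map $\tau\colon H_C\to\Z$ is a homomorphism, and its kernel is the ascending union of the groups $H_{u_n}$. We show that this kernel is cyclic.

If $\lambda\ne1$ it is trivial. So suppose that $G$ is tame and $1\ne y\in\ker\tau$. Write $u_n=g_n^{-1}v_n$, with $v_n$ in a fixed finite set of vertices. For large $n$,
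\[
0\ne c(y)\in c(G_{u_n})=\Delta(g_n)\,c(G_{v_n}).
\]
So the numbers $\Delta(g_n)^{-1}$ have bounded denominators, and by \eqref{eq:tame} only finitely many groups $c(G_{u_n})$ occur. Hence $c$ embeds $\ker\tau$ in a finitely generated subgroup of $\Q$, as required.
\end{proof}

\subsection{Non-finitely generated fixed subgroups}
We say that a statement holds for \emph{sufficiently divisible} $N$ if it holds for all positive multiples of some positive integer. The next lemma generalises the twists used in \cite[Section 3.4]{JL25}.

\begin{lemma}\label{lem:twist}
Let $\epsilon$ be a cocycle. For sufficiently divisible $N$ there are endomorphisms $\phi_N$ with the following properties.
\begin{enumerate}
\item For each $g\in G$, we have $\phi_N(g)=gx^{N\epsilon(g)}$ for sufficiently divisible $N$.
\item $\fix(\phi_N)\le\epsilon^{-1}(0)$, and any given finite subset of $\epsilon^{-1}(0)$ lies in $\fix(\phi_N)$ for sufficiently divisible $N$.
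\item If $\epsilon(x)=0$, then $\phi_N$ is an automorphism fixing $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\phi_N(s)=sx^{N\epsilon(s)}$ for each standard generator $s$. For any $g,h\in G$ and sufficiently divisible $N$,
\[
gx^{N\epsilon(g)}\cdot hx^{N\epsilon(h)}=gh\,x^{N\epsilon(gh)}.
\]
So any given word representing $g$ is sent to $gx^{N\epsilon(g)}$ for sufficiently divisible $N$. Applied to the finitely many relators, this shows that $\phi_N$ is an endomorphism. It also proves (1).

We have $\Delta\circ\phi_N=\Delta$, and the cocycles $c\circ\phi_N$ and $c+N\epsilon$ agree on generators, so are equal. Together with (1) this gives (2). If $\epsilon(x)=0$, then $\phi_N(x)=x$ and the same construction with $-\epsilon$ gives the inverse of $\phi_N$.
\end{proof}

\begin{proposition}\label{prop:nonfg}
If $G$ is not tame, then some automorphism of $G$ has a fixed subgroup which is not finitely generated.
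\end{proposition}

\begin{proof}
Suppose first that $\Delta(g)=n$ is an integer with $|n|\ge2$ for some $g$. Choose a non-trivial power $y$ of $x$ with $g^{-1}yg=y^n$. The centraliser of $y$ is the fixed subgroup of an inner automorphism, and lies in $\ker\Delta$. For $k\ge0$ it contains $g^kyg^{-k}$, which is a root of $y$. So its image under the homomorphism $c$ contains every $n^{-k}c(y)$, and is not finitely generated.

In the remaining cases, either $\beta(G)\ge2$, or $\beta(G)=1$ and $\Delta$ is trivial. We find a cocycle $\epsilon$ vanishing on elliptic elements, and $g,h\in\ker\Delta$, such that $\epsilon(g)\ne0$, $\epsilon(h)=0$ and $h$ is hyperbolic.

Suppose $\beta(G)\ge2$, and let $s,t$ be distinct stable letters. A cocycle vanishing on elliptic elements can be prescribed arbitrarily on the stable letters, as $\pi_1(\Gamma)$ is free. If $\Delta(s)=1$, take $\epsilon(s)=1$ and $g=s$. Otherwise take $\epsilon(s)=0$ and $\epsilon(t)=1$. The affine maps given by $s$ and $t$ then do not commute, and we take $g=[s,t]$. The affine group is metabelian, so $h$ can be any element for which $p_*(h)$ is a non-trivial element of the second derived subgroup of $\pi_1(\Gamma)$.

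Suppose $\beta(G)=1$ and $\Delta$ is trivial. Take $\epsilon=p_*\colon G\to\Z$, and let $g$ be the stable letter. If $\ker p_*$ had no hyperbolic element, then $c$ would embed it in the cyclic group $c(G)$, and $G$ would be elementary. So $h$ exists.

By Lemma \ref{lem:twist}, there is an automorphism $\phi=\phi_N$ with $\phi(h)=h$ and $\phi(g)=gy$, where $y$ is a power of $x$ commuting with $g$ and $h$. Then $\phi(g^k)=g^ky^k$, so $H=\fix(\phi)$ contains $g^khg^{-k}$ for all $k$. If $u$ is a vertex on the axis of $h$, it follows that $g^ku\in T_H$ for all $k$. As $\epsilon$ vanishes on $H$ and on $G_u$, it takes the constant value $k\epsilon(g)$ on $Hg^kG_u$. So the vertices $g^ku$ lie in distinct $H$-orbits. Thus $T_H/H$ is infinite, and $H$ is not finitely generated.
\end{proof}

\begin{theorem}\label{thm:fg}
If $G$ is tame, then every endomorphism of $G$ has finitely generated fixed subgroup. Otherwise, some automorphism does not.
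\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:irregular} with Propositions \ref{prop:fg} and \ref{prop:nonfg}.
\end{proof}

\subsection{Undecidability}
A finite list $r_1,\dots,r_k$ of positive rationals defines a process on the positive integers: replace $n$ by the first $r_in$ which is an integer, and stop if there is none. Conway \cite{Con87} gave a list for which the set of starting values at which the process stops is not recursive.

\begin{theorem}\label{thm:undecidable}
There are a $1$-free GBS system $(G,T)$ and a computable sequence $\phi_1,\phi_2,\ldots\in\aut^T(G)$ such that the set of $m$ for which $\fix(\phi_m)$ is finitely generated is not recursive.
\end{theorem}

\begin{proof}
Take Conway's list. Let $D\ge2$ be a common multiple of its denominators, and let $\ell$ be a prime dividing none of its numerators or denominators. The fraction applied to $n$, if any, depends only on $n$ modulo $D$, and does not change when $n$ is multiplied by $\ell$. Let $A\subseteq\{1,\dots,D\}$ be the set of $a$ to which some fraction $r(a)$ is applied. Put $b_a=\ell r(a)a$ and $q_a=\ell r(a)D$, and define a partial map on $\Z$ by
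\[
\theta(a+kD)=b_a+kq_a\qquad(a\in A,\ k\in\Z).
\]
This map preserves signs. On positive integers it performs one step of the process and then multiplies by $\ell$.

Let $\Theta$ be the graph on $\Z$ with an edge from $n$ to $\theta(n)$ whenever this is defined. Its component containing $m>0$ is finite if and only if the process stops when started at $m$. Indeed, $\theta$ raises the $\ell$-adic valuation by one, so a non-terminating orbit is infinite. If instead the orbit ends at $n_0$, then the component consists of the iterated preimages of $n_0$. There are finitely many, because $\theta$ is finite-to-one and the valuation cannot become negative.

Now let
\[
G=\langle x,\ t_a\ (a\in A)\mid t_a^{-1}x^Dt_a=x^{q_a}\rangle,
\]
with its $1$-free Bass-Serre tree $T$ and base vertex $v$. Define $\phi\in\aut(G)$ by $\phi(x)=x$ and $\phi(t_a)=x^{-a}t_ax^{b_a}$. Put $\phi_m(g)=x^m\phi(g)x^{-m}$ and $H=\fix(\phi_m)$. The map $f(gv)=\phi_m(g)v$ is an automorphism of $T$, so $\phi_m\in\aut^T(G)$.

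A vertex $gv$ is fixed by $f$ exactly when $g^{-1}x^m\phi(g)=x^n$ for some $n$. We call $n$ the \emph{value} of the vertex. It does not depend on the choice of $g$, and $v$ has value $m$. Two fixed vertices have the same value if and only if they lie in the same $H$-orbit.

The neighbours of $gv$ are the vertices $gx^jt_a^{\pm1}v$, and for these the element $x^n$ is replaced by
\[
t_a^{-1}x^{n-a}t_ax^{b_a}\qquad\text{or}\qquad t_ax^{n-b_a}t_a^{-1}x^a.
\]
By Britton's Lemma, the values of the fixed neighbours are exactly the neighbours of $n$ in $\Theta$. So the vertices of $T^f/H$ correspond to those of the component of $m$ in $\Theta$.

As in \cite[Lemma 2.7]{JL25}, $H$ acts minimally on $T^f$. Indeed, if an invariant subtree missed a vertex $u\in T^f$, then $G_u\le H$ would fix the first edge from $u$ towards it, contradicting $1$-freeness. Hence $H$ is finitely generated if and only if $T^f/H$ is finite, that is, if and only if the process stops when started at $m$.
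\end{proof}

\section{Ranks of fixed subgroups}

In this section we prove Theorems \ref{A}, \ref{C}, \ref{D} and \ref{E}. We first bound the rank for automorphisms acting on a GBS tree with a fixed vertex. We reduce to that case when $\Delta(G)\le\{\pm1\}$, and then treat multiplier $-1$ in general by an averaging argument.

\subsection{Plateaus}
Let $\Lambda$ be a finite connected labelled graph and $p$ a prime. A \emph{$p$-plateau} is a non-empty connected subgraph $\Pi$ such that an oriented edge with origin in $\Pi$ lies in $\Pi$ if and only if its label at that origin is not divisible by $p$. Distinct $p$-plateaus are disjoint. A \emph{plateau} is a $p$-plateau for some $p$. Let $\mu(\Lambda)$ be the least size of a set of vertices meeting every plateau.

\begin{theorem}[{\cite[Theorem 1.1]{Lev15}}]\label{thm:levitt}
The GBS group represented by $\Lambda$ has rank $\beta(\Lambda)+\mu(\Lambda)$.
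\end{theorem}

The rank can increase on passing to a subgraph, so we use a variant. Let $\mu_0(\Lambda)$ be the least size of a set of vertices meeting every plateau which is a tree, and put
\[
\omega(\Lambda)=2\beta(\Lambda)+\mu_0(\Lambda).
\]

\begin{lemma}\label{lem:omega}
The group represented by $\Lambda$ has rank at most $\omega(\Lambda)$. If $\Lambda'$ is a connected subgraph of $\Lambda$, then $\omega(\Lambda')\le\omega(\Lambda)$.
\end{lemma}

\begin{proof}
Choosing an endpoint of each edge outside a maximal subtree gives a set which meets every cycle. So $\mu\le\mu_0+\beta$, which proves the first statement.

We can pass from $\Lambda$ to $\Lambda'$ by deleting non-separating edges and then terminal edges. Deleting a non-separating edge lowers $\beta$ by one. It raises $\mu_0$ by at most two, since a plateau of the smaller graph which avoids both endpoints is a plateau of the larger one.

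Now delete an edge $e$ from $u$ to a terminal vertex $u'$, and let $\Pi$ be a $p$-plateau of the smaller graph which is a tree. Either $\Pi$ is a plateau of the larger graph, or $u\in\Pi$ and one of $\Pi\cup e$ and $\{u'\}$ is. So replacing $u'$ by $u$ in a set of vertices shows that $\mu_0$ does not increase.
\end{proof}

\subsection{Automorphisms fixing a vertex}
Let $(K,S)$ be a GBS system with graph $\Lambda$, and let $\phi\in\aut(K)$. Suppose that $f$ is an automorphism of $S$ which fixes a vertex and is \emph{$\phi$-equivariant}, meaning that $f(gs)=\phi(g)f(s)$. Then $\phi$ preserves a vertex group, so $\lambda(\phi)=\pm1$. The group $H=\fix(\phi)$ acts on the tree $S^f$. Put $Y=S^f/H$, and let $\Lambda'$ be the image of $S^f$ in $\Lambda$.

The next lemma refines \cite[Lemmas 3.4 and 3.7]{JL25}, and starts from the same observations.

\begin{lemma}\label{lem:elliptic}
In this situation:
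\begin{enumerate}
\item If $\lambda(\phi)=1$, then $Y$ is a labelled graph for $H$, and $Y\to\Lambda$ is a label-preserving immersion. The number of cells of $Y$ over any cell of $\Lambda$ is at most the number of values taken by $c\circ\phi-c$.
\item If $\lambda(\phi)=-1$, then $H$ is free of rank at most $\omega(\Lambda')-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ fixes the cells $s$ and $gs$, then $w(g)\in K_s$. By Lemma \ref{lem:regular}(3), $w(g)$ determines the $H$-orbit of $gs$.

Suppose $\lambda(\phi)=1$. For each vertex $u\in S^f$ we have $K_u\le H$, and $K_u$ is transitive on the edges at $u$ over a given oriented edge of $\Lambda$. This gives the immersion. The count holds because $w(g)\in K_s$ is determined by $c(w(g))=c(\phi(g))-c(g)$.

Suppose $\lambda(\phi)=-1$, so that $H$ acts freely and $H\cong\pi_1(Y)$. For a cell $a$ of $\Lambda'$, let $d_a\ge1$ be the number of cells of $Y$ over $a$. If $y$ generates $K_s$, then $w(gy^k)=w(g)y^{-2k}$. Hence $d_a\le2$.

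Let $e$ be an oriented edge of $\Lambda'$ with origin $a$ and label $n$, and let $u\in S^f$ lie over $a$. The edges at $u$ over $e$ can be identified with $\Z/n\Z$ so that $f$ acts by $i\mapsto i_0-i$. This map has one fixed point if $n$ is odd, and none or two if $n$ is even. As $H$ acts freely, it follows that $d_e=d_a$ if $n$ is odd, and $d_e=2$ if $n$ is even.

Therefore the cells with $d=1$ form a subgraph $\Pi$ whose components are $2$-plateaus of $\Lambda'$. At most $\mu_0(\Lambda')$ of these components are trees, so $\chi(\Pi)\le\mu_0(\Lambda')$. Since $\chi(Y)=2\chi(\Lambda')-\chi(\Pi)$,
\begin{equation}\label{eq:rank}
\rk(H)=2\beta(\Lambda')-1+\chi(\Pi),
\end{equation}
and this is at most $\omega(\Lambda')-1$.
\end{proof}

\subsection{Splittings of virtually free groups}
Let $\cV$ be the class of finitely generated virtually free groups whose finite subgroups are cyclic. Each $Q\in\cV$ acts on a tree $S$ with finite stabilisers and finite quotient $\Lambda$ \cite{KPS73}. We label $\Lambda$ by the indices of the edge groups. Then $\beta(\Lambda)=\dim H_1(Q;\Q)$, which we denote by $\beta(Q)$, and the higher rational homology of $Q$ vanishes.

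For a finite subgroup $P$ with normaliser $N(P)$, the graph $\Lambda_P=S^P/N(P)$ embeds in $\Lambda$. Indeed, if $P$ fixes $s$ and $gs$, then $P$ and $g^{-1}Pg$ are subgroups of the same order in the cyclic group $Q_s$, so are equal. The cells of $\Lambda_P$ are those whose groups contain a conjugate of $P$.

We call a finite group \emph{primary} if it is a $p$-group for some prime $p$. A set of finite subgroups of $Q$ \emph{captures} $P$ if one of its members contains a $Q$-conjugate of $P$.

\begin{lemma}\label{lem:dictionary}
The $p$-plateaus of $\Lambda$ are the graphs $\Lambda_P$, where $P$ is a maximal finite $p$-subgroup. Consequently:
\begin{enumerate}
\item $\mu(\Lambda)$ is the least size of a set of finite subgroups capturing all primary subgroups.
\item $\mu_0(\Lambda)$ is the least size of a set of finite subgroups capturing, for every $p$, all maximal finite $p$-subgroups $P$ such that $N(P)$ has trivial image in $H_1(Q;\Q)$.
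\end{enumerate}
\end{lemma}

\begin{proof}
The Sylow $p$-subgroup of $Q_u$ fixes an edge at $u$ exactly when $p$ does not divide its label at $u$. A maximal $p$-subgroup $P$ is Sylow in every stabiliser along $S^P$, so $\Lambda_P$ is a $p$-plateau.

Conversely, let $u$ lie over a $p$-plateau $\Pi$, and let $P$ be the Sylow $p$-subgroup of $Q_u$. Then $S^P$ is a component of the preimage of $\Pi$, and $P$ is Sylow in every stabiliser along it. So $P$ is maximal and $\Lambda_P=\Pi$.

Items (1) and (2) follow, because every finite subgroup fixes a vertex, and the image of $N(P)$ in $H_1(\Lambda;\Q)$ spans $H_1(\Lambda_P;\Q)$.
\end{proof}

So we may write $\mu(Q)$, $\mu_0(Q)$ and $\omega(Q)$. Let $m(Q)$ be the number of conjugacy classes of maximal finite subgroups. Let $\nu(Q)$ be the number of conjugacy classes of self-normalising finite subgroups. The latter subgroups are maximal, since finite subgroups are abelian. Define
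\[
\kappa(Q)=2\beta(Q)-2+\nu(Q),\qquad\eta(Q)=\beta(Q)-1+m(Q).
\]
We have $\nu(Q)\le m(Q)\le|V\Lambda|$, with $m(Q)=|V\Lambda|$ when $\Lambda$ is reduced. Thus
\begin{equation}\label{eq:graph}
\kappa(Q)\le2|E\Lambda|-|V\Lambda|,\qquad\eta(Q)\le|E\Lambda|,
\end{equation}
and the second inequality is an equality when $\Lambda$ is reduced.

If $\Lambda_P$ is a tree and $F\ge P$ is a maximal finite subgroup, then $\Lambda_F$ is a tree of groups all equal to $F$, so $N(F)=F$. Hence $\mu_0(Q)\le\nu(Q)$, that is,
\begin{equation}\label{eq:omegakappa}
\omega(Q)\le\kappa(Q)+2.
\end{equation}

A virtually cyclic group $C\in\cV$ is of one of three types. If it is finite, then $\kappa=-1$ and $\eta=0$. Otherwise it is $C_0\rtimes\Z$ with $C_0$ finite, or is of \emph{dihedral type} $C_1*_{C_0}C_2$, with $C_0$ of index two in the finite groups $C_1$ and $C_2$. In both of these cases $\kappa=0$, $\eta=1$, and every subgroup of $C_0$ is normal in $C$.

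Every infinite $Q\in\cV$ has $\kappa(Q)\ge0$ and $\eta(Q)\ge1$. This is clear if $\beta(Q)\ge1$. If $\beta(Q)=0$, then a reduced graph for $Q$ is a tree with at least two vertices, and its vertex groups are self-normalising.

\p{Passing to a vertex group}
Suppose that $Q\in\cV$ splits as a finite graph of groups with virtually cyclic (possibly finite) edge groups. The vertex groups are then finitely generated, so lie in $\cV$. By the Mayer--Vietoris sequence,
\begin{equation}\label{eq:MV}
\beta(Q)-1=\sum_v(\beta(Q_v)-1)-\sum_e(\beta(Q_e)-1).
\end{equation}
Form a finite graph $\cX$ whose cells over a cell $s$ of the splitting are the conjugacy classes of finite subgroups of $Q_s$, with incidence given by the edge inclusions. If $U$ is the Bass-Serre tree, then $\cX$ is the disjoint union of the graphs $U^F/N(F)$, over the conjugacy classes of finite subgroups $F$ of $Q$. So the components of $\cX$ correspond to these classes.

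\begin{lemma}\label{lem:kappa}
If $R$ is a vertex group of such a splitting, then $\kappa(R)\le\kappa(Q)$. If the underlying graph is a tree, or all edge groups are finite, then also $\eta(R)\le\eta(Q)$.
\end{lemma}

\begin{proof}
We first show that $\nu(Q)\ge\sum_v\nu(Q_v)-\sum_e\nu(Q_e)$. Call a cell of $\cX$ over $s$ \emph{good} if its subgroups are self-normalising in $Q_s$. An edge with a good endpoint is good.

In each component of $\cX$, consider the number of good vertices minus the number of good edges. If some vertex is not good, root a spanning tree there. Sending each good vertex to the next edge towards the root shows that the difference is at most $0$. If every vertex is good, the difference is the Euler characteristic. So the difference is at most $1$, with equality only when $U^F/N(F)$ is a tree of good cells. In that case $N(F)$ is the fundamental group of a tree of groups all equal to $F$, so $N(F)=F$. Summing over components gives the inequality.

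The same argument applies to $m$, with ``maximal finite'' in place of ``self-normalising''. Here, if all cells of $U^F/N(F)$ are good, then $F$ is maximal in $Q$, because any finite overgroup fixes a vertex of $U^F$.

Together with \eqref{eq:MV}, this gives $\kappa(Q)\ge\sum_v\kappa(Q_v)-\sum_e\kappa(Q_e)$, and likewise for $\eta$. Choose a spanning tree of the splitting, and pair each vertex $v$ other than that of $R$ with the next edge $e$ towards $R$. The values listed above show that $\kappa(Q_v)\ge\kappa(Q_e)$ and $\eta(Q_v)\ge\eta(Q_e)$. The unpaired edges have $\kappa(Q_e)\le0$. Under the extra hypothesis they are absent or have $\eta(Q_e)=0$.
\end{proof}

\begin{lemma}\label{lem:mu}
If $R$ is a vertex group of such a splitting and $\beta(Q)=0$, then $\omega(R)\le\mu(Q)$.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[($\dagger$)] An infinite group $B\in\cV$ with $\beta(B)=0$ has primary subgroups $P$ and $P'$, with finite normalisers, which no single finite subgroup captures both of.
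\end{itemize}
To see this, take two terminal vertices of a reduced graph for $B$. At each, take the Sylow subgroup for a prime dividing the label. Each of these subgroups fixes just one vertex of the tree.

Since $\beta(Q)=0$, the graph underlying the splitting is a tree. After collapsing edges not adjacent to $R$, the group $Q$ is obtained by amalgamating groups $B_1,\dots,B_k$ to $R$ along virtually cyclic groups $C^{(1)},\dots,C^{(k)}$. We induct on $k$. For each $i$ we have $Q=A_i*_{C^{(i)}}B_i$, and \eqref{eq:MV} gives
\[
\beta(A_i)+\beta(B_i)=\beta(C^{(i)})\le1.
\]
Let $\cS$ be a set of $\mu(Q)$ finite subgroups capturing all primary subgroups of $Q$.

\smallskip
\emph{Case 1: $\beta(A_i)=0$ for some $i$.} Write this amalgam as $Q=A*_CB$. By induction it suffices to prove $\mu(A)\le\mu(Q)$. After conjugating its members, we can write $\cS=\cS_A\sqcup\cS_B$, with the members of the two parts lying in $A$ and $B$ respectively.

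Consider the graph $\cX$ of this amalgam, keeping only primary subgroups. Mark the $A$-vertices captured in $A$ by $\cS_A$, and the $B$-vertices captured in $B$ by $\cS_B$. Every component contains a marked vertex. The edges are the classes of primary subgroups of $C$. These are determined by their orders, with one exception: if $C=C_1*_{C_0}C_2$ is of dihedral type, the Sylow $2$-subgroups $P_1\le C_1$ and $P_2\le C_2$ give two classes of the same order. All other primary subgroups then lie in $C_0$.

Suppose that no two edges share a $B$-vertex. Then each unmarked $A$-vertex is adjacent to a marked $B$-vertex. For each $M\in\cS_B$, the primary subgroups of $C$ captured in $B$ by $M$ are all captured in $C$ by one maximal finite subgroup $M'$ of $C$. This is clear unless $C$ is of dihedral type. In that case $P_1$ and $P_2$ are not conjugate in $B$, so the cyclic group $M$ captures at most one of them. Thus $\cS_A$ and the groups $M'$ capture all primary subgroups of $A$, and $\mu(A)\le|\cS|$.

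Otherwise $C$ is of dihedral type, $P_1$ and $P_2$ are conjugate in $B$, and $\beta(B)=0$. An unmarked $A$-vertex is not isolated, so $\cS_A\cup\{C_1,C_2\}$ captures all primary subgroups of $A$. We may therefore assume $|\cS_B|\le1$.

Take $P,P'\le B$ as in ($\dagger$). Neither is conjugate in $B$ into $C_0$, and they are not conjugate to each other. So one of them, say $P'$, is an isolated vertex of $\cX$, and hence is marked. It follows that $|\cS_B|=1$ and that $P$ is unmarked. So $P$ is not isolated, and must be conjugate in $B$ to $P_1$ and $P_2$. The other vertices in its component are the $A$-classes of $P_1$ and $P_2$, so one of these is marked, say that of $P_1$. Now $\cS_A\cup\{C_2\}$ captures all primary subgroups of $A$, and again $\mu(A)\le|\cS|$.

\smallskip
\emph{Case 2: $\beta(A_i)=1$ for all $i$} (this includes $k=0$). Now $\beta(C^{(i)})=1$ and $\beta(B_i)=0$, so $\beta(R)=k$ by \eqref{eq:MV}. Since $H_2(Q;\Q)=0$, the Mayer--Vietoris sequence shows that each $C^{(i)}$ has non-trivial image in $H_1(R;\Q)$. Also, every finite subgroup of $C^{(i)}$ is normal in $C^{(i)}$.

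The two subgroups of $B_i$ given by ($\dagger$) are therefore not conjugate in $B_i$ into $C^{(i)}$. So each fixes only the vertex of $B_i$ in the Bass-Serre tree of the splitting. They are captured by two different members of $\cS$, each of which fixes only a translate of that vertex. Hence at most $\mu(Q)-2k$ members of $\cS$ are conjugate into $R$. Conjugate these into $R$, and call the resulting set $\cS_R$.

Let $P\le R$ be primary, and suppose that $N_R(P)$ has trivial image in $H_1(R;\Q)$. Then $P$ is not conjugate in $R$ into any $C^{(i)}$, so it fixes only the vertex of $R$. It follows that $P$ is captured by $\cS_R$, and that the conjugating element lies in $R$. By Lemma \ref{lem:dictionary}, $\mu_0(R)\le\mu(Q)-2k$, as required.
\end{proof}

\subsection{Unimodular GBS groups}
We use the following result, stated here for hyperbolic groups. The splitting in it may be trivial.

\begin{theorem}[{\cite[Theorem 8.2]{GL15}}]\label{thm:GL}
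Let $\alpha$ be an automorphism of a hyperbolic group $Q$ such that $\fix(\alpha)$ is not virtually cyclic. Then $\fix(\alpha)$ lies in an $\alpha$-invariant vertex group $Q_v$ of a splitting of $Q$ over virtually cyclic subgroups, and $\alpha|_{Q_v}$ has finite order in $\operatorname{Out}(Q_v)$.
\end{theorem}

In fact $\alpha|_{Q_v}$ has finite order in $\aut(Q_v)$. Some power of it is conjugation by an element centralising $\fix(\alpha)$, and this element has finite order because elements of infinite order have virtually cyclic centralisers.

In this subsection $(G,T)$ is a non-elementary GBS system and $\phi\in\aut(G)$. We suppose that $Z$ is a $\phi$-invariant infinite cyclic normal subgroup acting trivially on $T$. Then $\lambda(\phi)=\pm1$. Bars denote quotients by $Z$, so $\bar G\in\cV$, and $\Gamma$ is a graph for $\bar G$.

Such a subgroup exists whenever $\Delta(G)\le\{\pm1\}$ and the action is minimal. Indeed, $\langle x^N\rangle$ is then normal for sufficiently divisible $N$, and every normal elliptic cyclic subgroup acts trivially on $T$. So the kernel of the action is the largest such subgroup, and is non-trivial and characteristic.

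\begin{lemma}\label{lem:reduction}
Suppose that $H=\fix(\phi)$ is neither trivial nor elementary. Then there are subgroups $HZ\le K\le R\le G$, with $\phi(K)=K$, such that:
\begin{enumerate}
\item $\bar R$ is a vertex group of a splitting of $\bar G$ over virtually cyclic groups.
\item $\bar K$ is a vertex group of a splitting of $\bar R$ over finite groups, and $\omega(\bar K)\le\omega(\bar R)$.
\item There are a reduced GBS system $(K,S)$, with $Z$ acting trivially, and a $\phi$-equivariant automorphism $f$ of $S$ which fixes a vertex, such that $S^f$ maps onto $S/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $H$ in $\bar G$ is not virtually cyclic, and is fixed by the induced automorphism $\bar\phi$. Theorem \ref{thm:GL} gives a vertex group $\bar R$ containing this image, on which $\bar\phi$ restricts to an automorphism $\alpha$ of finite order. Let $R$ be its preimage in $G$.

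The group $\bar R\rtimes\langle\alpha\rangle$ is finitely generated and virtually free, so it acts on a tree $S_0$ with finite stabilisers and finite quotient \cite{KPS73}. The stabilisers in $R$ are torsion-free finite extensions of $Z$, so $(R,S_0)$ is a GBS system. The element $\alpha$ acts as a $\phi$-equivariant automorphism $f$ which fixes a vertex.

Let $\Lambda'$ be the image of $S_0^f$ in $S_0/R$. Let $S$ be the component of the preimage of $\Lambda'$ which contains $S_0^f$, and let $K$ be its stabiliser in $R$. Then $HZ\le K$, and (2) follows from Lemma \ref{lem:omega}. The map $f$ induces the identity on $\Lambda'$, so $f(S)=S$ and $\phi(K)=K$. For the same reason $f$ preserves each $K$-orbit of edges of $S$. It therefore descends through the collapses which make $(K,S)$ reduced.
\end{proof}

The elliptic elements of $(K,S)$ are the elements of $K$ with finite order modulo $Z$, which are those elliptic in $T$. So $\Delta$ and $\lambda(\phi)$ are the same for both systems, and we may use a multiple of the restriction of $c$ as the cocycle for $K$.

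\begin{proposition}\label{prop:unimodular}
With $G$, $\phi$ and $Z$ as above, and $H=\fix(\phi)$:
\begin{enumerate}
\item If $\lambda(\phi)=-1$, then $\rk(H)\le\kappa(\bar G)+1$.
\item If $\beta(G)=0$, then $\rk(H)\le\rk(G)$.
\item If $\beta(G)=1$ and $\Delta(G)=\{1,-1\}$, then $\rk(H)\le2|V\Gamma|+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $H$ is trivial or elementary, then it has rank at most $2$, and at most $1$ in case (1), where it is free. All three bounds then hold. Otherwise we apply Lemma \ref{lem:reduction}, and put $\Lambda=S/K$. By \eqref{eq:omegakappa} and Lemma \ref{lem:kappa},
\[
\omega(\Lambda)\le\kappa(\bar K)+2\le\kappa(\bar G)+2.
\]
In case (3) we have $|E\Gamma|=|V\Gamma|$, so this gives $\omega(\Lambda)\le|V\Gamma|+2\le2|V\Gamma|+1$ by \eqref{eq:graph}. In case (2), Lemma \ref{lem:mu} and Theorem \ref{thm:levitt} give
\[
\omega(\Lambda)\le\omega(\bar R)\le\mu(\bar G)=\rk(G).
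\]
If $\lambda(\phi)=-1$, then $\rk(H)\le\omega(\Lambda)-1$ by Lemma \ref{lem:elliptic}, and all three statements follow.

So suppose that $\lambda(\phi)=1$, and that we are in case (2) or (3). Then $c\circ\phi-c=b(\Delta-1)$ by Lemma \ref{lem:regular}. If $\Delta(K)$ is trivial, Lemma \ref{lem:elliptic} shows that $H$ is represented by $\Lambda$. So $\rk(H)\le\omega(\Lambda)$ and we are done.

If $\Delta(K)$ is non-trivial, then we are in case (3), and the graph underlying the splitting in Lemma \ref{lem:reduction}(1) is a tree. For otherwise some epimorphism $G\to\Z$ would kill $R$. As $\beta(G)=1$, this epimorphism would be $\pm p_*$, through which $\Delta$ factors. So \eqref{eq:graph} and Lemma \ref{lem:kappa} give
\[
|E\Lambda|=\eta(\bar K)\le\eta(\bar R)\le\eta(\bar G)\le|E\Gamma|=|V\Gamma|.
\]
By Lemma \ref{lem:elliptic}, $H$ is represented by a graph with at most $2|E\Lambda|$ edges. Its standard presentation has at most $2|V\Gamma|+1$ generators.
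\end{proof}

\subsection{Automorphisms with multiplier other than $1$}
We return to arbitrary non-elementary GBS systems $(G,T)$.

\begin{theorem}\label{thm:multiplier}
Let $\phi\in\aut(G)$ and $H=\fix(\phi)$.
\begin{enumerate}
\item If $\lambda(\phi)\ne\pm1$, then $H$ is trivial or infinite cyclic.
\item If $\lambda(\phi)=-1$, then $H$ is free of rank at most $2|E\Gamma|-|V\Gamma|+1$. If all labels are even, then some such $\phi$ attains this bound.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $H$ is finitely generated and acts freely on $T$, by Proposition \ref{prop:fg} and Lemma \ref{lem:regular}. The bound in (2) is at least $1$, so to prove the upper bounds we may suppose that $H$ is free of rank $n\ge2$.

\smallskip
\emph{Proof of (1).} Choose $h_1,h_2\in H$ with disjoint axes, and let $u_1,u_2$ be the ends of the bridge between these axes. For any vertex $u$, there is an $i$ such that $u$ projects to $u_i$ on the axis of $h_i$, and then $u_i\in[u,h_iu]$. Choose a non-trivial power $y$ of $x$ such that both elements $h_i^{-1}yh_i$ lie in $\langle x\rangle$.

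Given $k\in\Z$, let $u$ be a vertex fixed by $\phi^k(x)$. Since $\phi$ fixes $h_i$, the element $\phi^k(y)$ fixes $u$, $h_1u$ and $h_2u$. So it fixes $u_1$ or $u_2$. Hence the numbers $c(\phi^k(y))=\lambda(\phi)^kc(y)$, for $k\in\Z$, have bounded denominators. This forces $\lambda(\phi)=\pm1$.

\smallskip
\emph{Proof of (2).} We first arrange that $\Delta(H)=\Delta(G)$. Choose a non-trivial power $y$ of $x$ with $\phi(y)=y^{-1}$, and generators $p_1/q_1,\dots,p_r/q_r$ of $\Delta(G)$. Let
\[
G'=\langle G,s_1,\dots,s_r\mid s_i^{-1}y^{2q_i}s_i=y^{2p_i}\rangle.
\]
This is a GBS group, whose graph is $\Gamma$ with $r$ loops added. Extend $\phi$ to $G'$ by fixing each $s_i$. The new fixed subgroup $H'$ contains $s_i$ and $s_i'=y^{q_i}s_iy^{-p_i}$, so $\Delta(H')=\Delta(G')$.

Consider the Bass-Serre tree of this multiple HNN extension, and its vertex $o$ with stabiliser $G$. The group $H'$ acts with trivial edge stabilisers, and $H'_o=H$. The $2r$ edges $[o,s_io]$ and $[o,s_i'o]$ project to loops in the quotient by $H'$. These loops are distinct, because an element taking $[o,s_io]$ to $[o,s_i'o]$ lies in $y^{q_i}\langle y^{2q_i}\rangle$, and so is inverted by $\phi$. Therefore $\rk(H')\ge n+2r$. The claimed bound also increases by $2r$, so it suffices to prove it for $G'$.

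We now assume $\Delta(H)=\Delta(G)$, and call this group $A$. Put $G_0=\ker\Delta$ and $H_0=H\cap G_0$. The labelled graph $\hat\Gamma=T/G_0$ is a regular cover of $\Gamma$ with group $A$.

\begin{claim}\label{claim}
Let $\Gamma_1\subseteq\hat\Gamma$ be a finite connected subgraph, $T_1$ a component of its preimage in $T$, and $L$ the stabiliser of $T_1$ in $G_0$. If $H_1\le L$ is a finitely generated non-cyclic free factor of $H_0$, then $\rk(H_1)\le2|E\Gamma_1|-|V\Gamma_1|+1$.
\end{claim}

\begin{proof}[Proof of Claim]
A sufficiently divisible power $z$ of $x$ is central in $L$, fixes $T_1$ pointwise, and satisfies $\phi(z)=z^{-1}$. Its centraliser $W$ in $G$ is $\phi$-invariant, and $L\le W\le G_0$. Let bars denote quotients by $\langle z\rangle$. Collapsing the $W$-translates of $T_1$ in $T^z$ gives a $\bar W$-tree $U$ with finite edge stabilisers, in which $\bar L$ is a vertex stabiliser.

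Among the vertex groups containing $\bar H_1$ in splittings of $\bar L$ over finite groups, choose $\bar K$ with the greatest rational Euler characteristic. This is possible because these Euler characteristics are non-positive and have bounded denominators. Passing to a vertex group of a non-trivial one-edge splitting over a finite group strictly increases the Euler characteristic. Such a splitting of $\bar K$ could be used to refine the splitting of $\bar L$. So $\bar K$ fixes a vertex in every action on a tree with finite edge stabilisers in which $\bar H_1$ fixes a vertex. That vertex is unique, since $\bar H_1$ is infinite.

As $\bar\phi$ fixes $\bar H_1$, the groups $\bar\phi^{\pm1}(\bar K)$ have the same property. Their actions on $U$ show that they lie in $\bar L$. Their actions on the tree of the chosen splitting of $\bar L$ then show that they lie in $\bar K$. So the preimage $K\le L$ of $\bar K$ is $\phi$-invariant.

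The group $K$ is finitely generated and contains $H_1$ and $z$, so its action on $T_1$ makes it a non-elementary GBS group. By Proposition \ref{prop:unimodular}(1), Lemma \ref{lem:kappa} and \eqref{eq:graph},
\[
\rk(H\cap K)\le\kappa(\bar K)+1\le\kappa(\bar L)+1\le2|E\Gamma_1|-|V\Gamma_1|+1.
\]
Finally, $H_1\le H\cap K\le H_0$, so $H_1$ is a retract of $H\cap K$.
\end{proof}

The graph $\hat Y=T_H/H_0$ is a regular cover, with group $A$, of the finite graph $T_H/H$, which has Euler characteristic $1-n$. The inclusion of $T_H$ in $T$ induces an $A$-equivariant map $\hat Y\to\hat\Gamma$.

Write $A=A_0\times\Z^d$ with $A_0$ finite, and let $B_k=A_0\times\{-k,\dots,k\}^d$. Choose a finite connected subgraph $D\subseteq\hat Y$ whose translates cover $\hat Y$, and which meets $aD$ for each $a$ in $A_0$ or in the standard basis of $\Z^d$. Choose a finite connected subgraph $D'\subseteq\hat\Gamma$ which contains the image of $D$, and whose translates cover $\hat\Gamma$.

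The graphs $Y_k=B_kD$ and $\Gamma_k=B_kD'$ are finite and connected, and $Y_k$ maps into $\Gamma_k$. Each contains $(1+o(1))|B_k|$ cells from every $A$-orbit of cells in its ambient graph. The group $\pi_1(Y_k)$ is a free factor of $H_0$, is non-cyclic for large $k$, and stabilises a component of the preimage of $\Gamma_k$. So Claim \ref{claim} gives
\[
|EY_k|-|VY_k|\le2|E\Gamma_k|-|V\Gamma_k|.
\]
Dividing by $|B_k|$ and letting $k\to\infty$, we obtain $n-1\le2|E\Gamma|-|V\Gamma|$.

\smallskip
\emph{Sharpness.} Suppose that all labels are even. Let $\phi$ invert each vertex generator and fix each stable letter. It induces an automorphism of $T$ fixing a fundamental domain, so $\Lambda'=\Gamma$ in Lemma \ref{lem:elliptic}, and $d_e=2$ for every edge $e$.

For each vertex $a$ there is a $\phi$-invariant homomorphism $G\to\Z/2\Z$ which is non-trivial on the generator at $a$ and kills the other generators. It kills every $w(g)$, so $w(g)$ is never an odd power of that generator. Hence $d_a=1$. Now \eqref{eq:rank} gives $\rk(\fix(\phi))=2\beta(G)-1+|V\Gamma|$, which is the stated bound.
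\end{proof}

\subsection{Bounded generation}
It remains to consider $\beta(G)=1$ with $\Delta(G)$ not generated by an integer, and to treat endomorphisms. We use the observation from \cite[Section 1]{Lev15} that a labelled circle has no proper plateau exactly when the products of its initial and terminal labels are coprime.

\begin{proposition}\label{prop:circle}
Suppose that $\beta(G)=1$, that $\Delta(G)$ is not generated by an integer, and that $\Gamma$ is reduced.
\begin{enumerate}
\item If $\Gamma$ is a coprime circle, then $\rk(\fix(\phi))\le2$ for all $\phi\in\aut(G)$.
\item Otherwise, automorphisms of $G$ have fixed subgroups of unbounded rank.
\item In both cases, endomorphisms of $G$ have fixed subgroups of unbounded rank.
\end{enumerate}
\end{proposition}

\begin{proof}
A loop with a label $\pm1$ would make $\Delta(G)$ generated by an integer, so $(G,T)$ is $1$-free.

(1) Neither of the two labels at a vertex divides the other. By Forester's rigidity theorem \cite{For02}, $T$ is then the only reduced GBS tree for $G$, up to equivariant isomorphism. So there is a $\phi$-equivariant automorphism $f$ of $T$. Put $H=\fix(\phi)$. If $f$ fixes no vertex, then $H$ preserves the axis of $f$ or the edge it inverts, and has rank at most $2$.

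Suppose that $f$ fixes a vertex. Every coprime circle has $\omega=2$. If $\lambda(\phi)=-1$, then Lemmas \ref{lem:elliptic} and \ref{lem:omega} give $\rk(H)\le1$. If $\lambda(\phi)=1$, then $H$ is finitely generated by Theorem \ref{thm:fg}. So by Lemma \ref{lem:elliptic} it is represented by a finite connected labelled graph immersed in $\Gamma$. This graph embeds in a finite cover of $\Gamma$, which is again a coprime circle. Lemma \ref{lem:omega} gives $\rk(H)\le2$.

(2) Either $\Gamma$ has a terminal vertex, or it is a circle with a proper plateau. In both cases it has a $p$-plateau which is a tree, for some prime $p$. The group $G_0=\ker\Delta=\ker p_*$ is represented by the universal cover of $\Gamma$, a tree containing infinitely many disjoint lifts of this plateau.

Each lift gives a homomorphism $G_0\to\Z/p\Z$ which is non-zero on the vertex generators in that lift and kills all the others. The relations can be satisfied because the labels inside the lift are units modulo $p$, while the labels leaving it are divisible by $p$. So $G_0$ maps onto $(\Z/p\Z)^k$ for every $k$.

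Apply Lemma \ref{lem:twist} with $\epsilon=1-\Delta$. For sufficiently divisible $N$, the group $\fix(\phi_N)\le G_0$ also maps onto $(\Z/p\Z)^k$, so has rank at least $k$.

(3) The subgroup $F=c^{-1}(0)$ acts freely on $T$. It contains the normal subgroup $F\cap\ker\Delta$ of $G$. This is non-trivial, since it contains the commutator of the generators of two adjacent vertex stabilisers, and these do not commute by $1$-freeness. The minimal subtree of this normal subgroup is $G$-invariant, so $T_F=T$.

The map $g\mapsto c(g)+\Z$ is constant on each double coset $Fg\langle x\rangle$. It takes infinitely many values, since $c(g^{-1}xg)=\Delta(g)$. So $T/F$ is infinite, and $F$ is free of infinite rank. Apply Lemma \ref{lem:twist} with $\epsilon=c$. For each $k$, some $\fix(\phi_N)\le F$ contains a free factor of $F$ of rank $k$, and so has rank at least $k$.
\end{proof}

\begin{lemma}\label{lem:endo}
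If $G$ is tame and $\Delta(G)\le\{\pm1\}$, then fixed subgroups of endomorphisms of $G$ have bounded rank.
\end{lemma}

\begin{proof}
Let $F=c^{-1}(0)\cap\ker\Delta$ be the kernel of the affine action defined by $c$. The group $G/F$ is finitely generated and acts on $\Q$ with linear parts $\pm1$, so it is infinite cyclic or infinite dihedral. Take $T$ minimal, with kernel $Z$. Then $F\cap Z=1$, and $FZ$ has finite index in $G$. So $F$ is finitely generated, and it is free because it acts freely on $T$.

By Lemma \ref{lem:irregular} we need only consider regular $\phi$. Then $\phi(F)\le F$ by Lemma \ref{lem:regular}, so $\rk(\fix(\phi)\cap F)\le\rk(F)$ by \cite{IT89}. Hence $\rk(\fix(\phi))\le\rk(F)+2$.
\end{proof}

\begin{lemma}\label{lem:double}
If $\beta(G)=1$ and $\Delta(G)=\{1,-1\}$, then $\ker\Delta$ is the fixed subgroup of an inner automorphism, and $\rk(\ker\Delta)>\rk(G)$. If all labels of $\Gamma$ are even, then $\rk(\ker\Delta)=2|V\Gamma|+1$.
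\end{lemma}

\begin{proof}
The group $\ker\Delta$ is the centraliser of a sufficiently divisible power of $x$. It is represented by the connected double cover $\hat\Gamma$ of $\Gamma$, which has Betti number $1$. If all labels are even, then every vertex is a $2$-plateau, and the last statement follows from Theorem \ref{thm:levitt}.

In general, take $\Gamma$ reduced. We must show that $\mu(\hat\Gamma)>\mu(\Gamma)$. Let $J$ be a set of $\mu(\hat\Gamma)$ vertices meeting every plateau of $\hat\Gamma$. Each component of the preimage of a plateau is a plateau, so the image of $J$ meets every plateau of $\Gamma$. If $\Gamma$ has a terminal vertex, then both its lifts lie in $J$, so this image is smaller than $J$.

Otherwise $\Gamma$ is a circle, say with $n$ edges. Its two products of labels have the same absolute value, which exceeds $1$ as $G$ is non-elementary. So it has a proper plateau. This has two disjoint lifts, and thus $|J|\ge2$.

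Number the vertices of $\hat\Gamma$ cyclically modulo $2n$, with $0\in J$. A plateau of $\Gamma$ missing the image of $0$ lifts into both $[1,n-1]$ and $[1-n,-1]$. So each of $J\cap[0,n-1]$ and $J\cap[1-n,0]$ projects to a set meeting every plateau. Hence $|J|\ge\max(2,2\mu(\Gamma)-1)>\mu(\Gamma)$.
\end{proof}

We can now assemble the remaining results from the introduction.

\begin{theorem}\label{thm:bounded}
Let $(G,T)$ be a non-elementary GBS system. Fixed subgroups of automorphisms of $G$ have bounded rank if and only if one of the following holds.
\begin{enumerate}
\item $\beta(G)=0$. The bound is $\rk(G)$.
\item $\beta(G)=1$ and $\Delta(G)=\{1,-1\}$. A bound is $2|V\Gamma|+1$.
\item $G$ is represented by a coprime circle. The bound is $2$.
\end{enumerate}
Fixed subgroups of endomorphisms have bounded rank if and only if (1) or (2) holds.
\end{theorem}

\begin{proof}
Reducing $\Gamma$ does not increase its number of vertices, so we may take it reduced. The bounds in (1) and (2) are given by Proposition \ref{prop:unimodular}, and Lemma \ref{lem:endo} covers endomorphisms in these cases. Any other tame group, and in particular any group represented by a coprime circle, is covered by Proposition \ref{prop:circle}. A group which is not tame has a fixed subgroup of infinite rank by Theorem \ref{thm:fg}.
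\end{proof}

\begin{theorem}\label{thm:scott}
A non-elementary GBS group $G$ satisfies $\rk(\fix(\phi))\le\rk(G)$ for all $\phi\in\aut(G)$ if and only if $\beta(G)=0$ or $G$ is represented by a coprime circle.
\end{theorem}

\begin{proof}
The inequality forces one of the three cases of Theorem \ref{thm:bounded}. It holds in the first and third of these, and fails in the second by Lemma \ref{lem:double}.
\end{proof}

\begin{corollary}\label{cor:bs}
Theorem \ref{A} holds.
\end{corollary}

\begin{proof}
The group $\bs(p,q)$ is represented by a loop with labels $p$ and $q$, and $\Delta(\bs(p,q))$ is generated by $q/p$. So it is tame exactly when $p=-q$ or $p\nmid q$. The loop is a coprime circle exactly when $p$ and $q$ are coprime. Now apply Theorem \ref{thm:fg}, Proposition \ref{prop:circle} and Theorem \ref{thm:bounded}. The value $2$ in (1) is attained by the identity, and the value $3$ in (2) is attained by Lemma \ref{lem:double}.
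\end{proof}

\end{document}
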